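\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\begin{document}

\title[Conjugacy classes in Chevalley groups]{A short proof of the
Fulman--Guralnick bounds on the number of conjugacy classes in finite
Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{class number, Chevalley group, unipotent character, affine Dynkin
diagram}

\subjclass[2020]{20G40, 20C33, 20E45}


\begin{abstract}
Fulman and Guralnick showed that a finite Chevalley group of rank $r$ over
$\F_q$ has at most $27.2q^r$ conjugacy classes, and at most $q^r+68q^{r-1}$.
We give a short proof, with the same constants and for every isogeny type.
One inequality reduces the problem to counting Lusztig's labels for the
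characters of the adjoint group. We count them by factoring polynomials in the
classical types, and by a congruence on the affine Dynkin diagram in the
exceptional types. The only class numbers quoted are those of the Suzuki and
Ree groups.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

A finite Chevalley group of rank $r$ over $\F_q$ has roughly $q^r$ conjugacy
classes. For fixed $r$ this is not hard to see. Applications, however, call
for estimates that remain good as $r$ grows, and several have been given.

\begin{enumerate}
\item Liebeck and Pyber \cite{LP} proved the bound $(6q)^r$ while studying
class numbers of arbitrary finite groups.
\item Maslen and Rockmore \cite{MR}, motivated by fast Fourier transforms,
proved the bounds $q^n$ for $GL(n,q)$ and $8.26q^n$ for $GU(n,q)$.
\item Fulman and Guralnick \cite{FG} obtained bounds of the right order for
all types. They applied them to derangements, and their bounds also enter the
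proof of the Ore conjecture \cite{LOST}. Analogues for the classical Lie
algebras appear in \cite{FGS}.
\end{enumerate}

Our purpose is to reprove \cite[Theorem 1.1]{FG}. Write $k(\Gamma)$ for the
class number of a finite group $\Gamma$.

\begin{theorem}[Fulman--Guralnick] \label{A}
Suppose that $G$ is a connected simple algebraic group of rank $r$ in
characteristic $p>0$, of any isogeny type, and that $F$ is a Steinberg
endomorphism of $G$ with parameter $q$. Then:
\begin{enumerate}
\item $q^r<k(G^F)\le 27.2q^r$.
\item $k(G^F)\le q^r+68q^{r-1}$. Hence $k(G^F)/q^r\to1$ as $q\to\infty$,
uniformly in $r$.
\item At most $68q^{r-1}$ classes of $G^F$ fail to be semisimple.
\item $G$ has at least $q^r$ and at most $27.2q^r$ classes stable under $F$.
\end{enumerate}
\end{theorem}

As usual, $q$ is the size of the field of definition, except that for the
Suzuki and Ree groups the field has $q^2$ elements. We work over
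$\overline{\F}_p$.

The proof in \cite{FG} goes through the classical groups family by family. It
starts from exact formulas for class numbers due to Feit and Fine, Wall
\cite{W}, Macdonald \cite{M}, Andrews and Lusztig, and derives further ones for
$SO^{\pm}(2n,q)$. It also needs formulas for $\Omega^{\pm}(n,q)$, whose proofs
the 2009 version defers to another paper. The exceptional groups are read off
from L\"ubeck's tables. This approach yields sharp limits for the individual
families, which we do not try to recover.

We count characters instead of classes, and seek only upper bounds.
Lemma \ref{main} treats all isogeny types at once, so the groups $O$, $SO$,
$\Omega$ and the half-spin groups need no separate class number formulas.
Unipotent characters do not depend on the characteristic, so $p=2$ becomes the
easiest case. All classical groups are then covered by two counts, one for
type $A$ and one for types $B$, $C$, $D$. A lemma about alcoves replaces the
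tables for the exceptional groups.

The main results we quote are Steinberg's theorems on semisimple classes,
Lusztig's Jordan decomposition for groups with connected center, and the
numbers of unipotent characters. These are deep classification results, and
Lusztig's work on the classical types itself draws on \cite{W}. They describe
the characters lying over one semisimple class. The sum over all classes and
the passage between isogeny types are estimated here.

Several ideas below have earlier sources. Counting the characters of classical
groups by generating functions over their labels goes back to Lusztig
\cite{L1}, and Bessenrodt and Zalesski \cite{BZ} used the same labels to bound
the size of a single Lusztig series. Estimating a coefficient by evaluating a
series at $1/q$ is the method of \cite{MR,FG}. The divisor sums in type $A$
are a crude form of those in \cite{M}. Brunat and L\"ubeck \cite{BL} used
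Clifford theory to count semisimple classes in all isogeny types.
Lemma \ref{alcove} is a variation on Humphreys' Brauer complex (see \cite{De}
and \cite[\S3.8]{C}), combined with a count modulo $q$ of the kind made by
Sommers \cite{So}.

Section \ref{isog} states the quoted results and proves the basic inequality.
Sections \ref{classical} and \ref{exceptional} apply it to the classical and
the exceptional groups. Section \ref{table} evaluates the resulting bounds and
deduces Theorem \ref{A}.

\section{Isogenies and Characters} \label{isog}

We begin with Steinberg's results \cite[8.2, 14.8, 14.10]{St2}.

\begin{theorem} \label{ss}
A connected semisimple group of rank $r$ with a Steinberg endomorphism $F$ has
exactly $q^r$ semisimple classes stable under $F$, and every $F$-stable class
has an $F$-fixed element. If the group is simply connected, then centralizers
of semisimple elements are connected, and the $F$-fixed elements of a stable
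semisimple class form one class of the finite group.
\end{theorem}

Until Section \ref{table} we exclude the Suzuki and Ree groups, so that $F$ is
a Frobenius map. Put $t=1/q$. Let $H$ be the dual of the adjoint group
$G_{\ad}$, with the dual Frobenius map again written $F$, and put $Z=Z(H)^F$.
The group $H$ is simply connected. Sums over $s$ will run over the $q^r$
semisimple classes of $H^F$.

A \emph{label} is an $H^F$-class of pairs $(s,\rho)$, where $s\in H^F$ is
semisimple and $\rho$ is a unipotent character of $C_H(s)^F$. Let $u(s)$ be
the number of such $\rho$. An element $c\in Z$ acts on labels by
$(s,\rho)\mapsto(cs,\rho)$. We write $Z_\chi$ for the stabilizer of a label
$\chi$, and $Z_s$ for the stabilizer of the class of $s$.

The next result is Lusztig's Jordan decomposition \cite[4.23]{L2}, in the
canonical form of Digne and Michel \cite[Theorem 7.1]{DM}. See also
\cite[\S2.5, \S4.7]{GM}.

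\begin{theorem} \label{jordan}
There is an isomorphism $c\mapsto\hat c$ from $Z$ onto the group of linear
characters of $G_{\ad}^F$ that are trivial on unipotent elements. There is a
bijection from the labels to $\Irr(G_{\ad}^F)$ under which the action of $c$
becomes multiplication by $\hat c$.
\end{theorem}

Let $\pi(m)$ and $\pi_2(m)$ be the numbers of partitions and of ordered pairs
of partitions of total size $m$. Both are zero unless $m$ is a nonnegative
integer. The following is also due to Lusztig \cite{L1,L2}; see
\cite[\S\S13.8--13.9]{C}.

\begin{theorem} \label{unip}
For a connected reductive group with a Frobenius map, a unipotent character
amounts to a choice of unipotent character for each $F$-orbit of simple
factors. The number of choices depends only on the possibly twisted type $X$
of the factor. Call it $u(X)$. In types $A_{m-1}$ and ${}^2A_{m-1}$ the
choices are the partitions of $m$. For $m\ge2$,
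\begin{gather*}
u(B_m)=u(C_m)=\sum_{d\ge0}\pi_2(m-d^2-d),\\
u(D_m)=|\Irr\,W(D_m)|+\sum_{d\ge1}\pi_2(m-4d^2),\qquad
u({}^2D_m)=\sum_{d\ge0}\pi_2(m-(2d+1)^2).
\end{gather*}
For ${}^3D_4$, $G_2$, $F_4$, $E_6$, ${}^2E_6$, $E_7$, $E_8$ the numbers are
$8$, $10$, $37$, $30$, $30$, $76$, $166$.
\end{theorem}

Twisting never increases $u(X)$. This needs comment only for ${}^2D_m$. There
$|\Irr\,W(D_m)|=\frac12\pi_2(m)+\frac32\pi(m/2)$, and Gauss's identity
$\sum_{d\in\Z}(-1)^dx^{d^2}=\prod_{i\ge1}(1-x^i)/(1+x^i)$ gives
$\sum_{d\in\Z}(-1)^d\pi_2(m-d^2)=\pi(m/2)$. Hence
$u(D_m)-u({}^2D_m)=2\pi(m/2)$.

Here is the inequality on which everything rests. Its right side does not
depend on the isogeny type of $G$.

\begin{lemma} \label{main}
$k(G^F)\le\sum_\chi|Z_\chi|^2$, where $\chi$ runs over the labels.
\end{lemma}

\begin{proof}
Let $N$ be the image of $G^F$ in $\Gamma=G_{\ad}^F$. The kernel of $G^F\to N$
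has order $z=|Z(G)^F|$, so $k(G^F)\le z\,k(N)$. By Lang's theorem $N$ is
normal, and $\Gamma/N$ is abelian of order $z$, which is prime to $p$. Thus
$\Lambda=\Irr(\Gamma/N)$ consists of characters $\hat c$.

For $\chi\in\Irr(\Gamma)$, Frobenius reciprocity gives
$\langle\chi_N,\chi_N\rangle=\sum_{\lambda\in\Lambda}
\langle\chi\lambda,\chi\rangle=|\Lambda_\chi|$. So $\chi_N$ has at most
$|\Lambda_\chi|$ irreducible constituents. The $z/|\Lambda_\chi|$ characters
in the $\Lambda$-orbit of $\chi$ all have this restriction. Therefore
$z\,k(N)\le\sum_\chi|\Lambda_\chi|^2$, and $|\Lambda_\chi|\le|Z_\chi|$ by
Theorem \ref{jordan}.
\end{proof}

Call a series $\Theta(t)=1+\sum_j b_jt^j$ a \emph{majorant} if
$k(G^F)\le q^r\Theta(1/q)$, all $b_j$ are nonnegative, and all exponents $j$
are at least $1$. The exponents need not be integers. One value of a majorant
controls all larger $q$.

\begin{lemma} \label{onevalue}
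Let $\Theta$ be a majorant. Suppose that $\Theta(1/2)\le27.2$, or that
$q\ge3$ and $\Theta(1/3)\le23.6$. Then the upper bounds in parts (1) and (2)
of Theorem \ref{A} hold.
\end{lemma}

\begin{proof}
Both $\Theta(t)$ and $(\Theta(t)-1)/t$ are nondecreasing in $t$, and
$2\cdot26.2$ and $3\cdot22.6$ are less than $68$.
\end{proof}

\section{Counting labels in classical groups} \label{classical}

Subsection \ref{prelim} contains the one estimate for power series that we
need. Subsection \ref{typeA} treats type $A$, and Subsection \ref{BCD} treats
types $B$, $C$ and $D$.

\subsection{Preliminaries} \label{prelim}

Put $P(x)=\prod_{i\ge1}(1-x^i)^{-1}=\sum_m\pi(m)x^m$.

\begin{lemma} \label{coef}
Let $A(x)$ have nonnegative coefficients, and let $j\in\{1,2\}$. The
coefficient of $x^n$ in $A(x)\prod_{i\ge1}(1-qx^{ji})^{-1}$ is at most
$q^{n/j}A(t^{1/j})P(t)$.
\end{lemma}

\begin{proof}
The coefficient of $x^m$ in $(1-qx^j)^{-1}$ is at most $q^{m/j}$. So the
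coefficient in question is at most $q^{n/j}$ times the product of the other
factors evaluated at $x=t^{1/j}$. Finally
$\prod_{i\ge2}(1-qt^i)^{-1}=P(t)$.
\end{proof}

\subsection{Linear and unitary groups} \label{typeA}

Put $R(x)=P(x)\prod_{i\ge2}(1+x^i)$.

\begin{prop} \label{propA}
In type $A$, the series $R(t)(1+t)(1-t)^{-5}$ is a majorant. If $q=2$, so is
$R(t)(1+12t^2+27t^8)$.
\end{prop}

\begin{proof}
Here $H=SL_n$ with $n=r+1$. Let $\epsilon=1$ in the linear case and
$\epsilon=-1$ in the unitary case, and let $\mu_d$ denote the $d$th roots of
unity. Call a finite multiset $M$ in $\overline{\F}_p^{\times}$ \emph{stable}
if it is invariant under $\alpha\mapsto\alpha^{\epsilon q}$. Its product
$\det M$ then lies in $\mu_{q-\epsilon}$. For each
$\delta\in\mu_{q-\epsilon}$ and $m\ge1$ there are $q^{m-1}$ stable multisets
of size $m$ and product $\delta$. Indeed, their elementary symmetric functions
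$e_1,\dots,e_{m-1}$ are subject only to $e_j^q=e_j$ if $\epsilon=1$, and to
$e_j^q=e_{m-j}/\delta$ if $\epsilon=-1$.

A label attaches to each eigenvalue $\alpha$ of $s$ a partition of its
multiplicity. Put $\alpha$ into a multiset $M_i$ once for each part equal to
$i$. The labels then become the sequences $(M_1,M_2,\dots)$ of stable
multisets with
\begin{equation} \label{seq}
\sum_i i|M_i|=m,\qquad \prod_i(\det M_i)^i=\delta,
\end{equation}
for $m=n$ and $\delta=1$. For any $m\ge1$, let $L(m)$ be the maximum over
$\delta$ of the number of solutions of \eqref{seq}.

To bound $L(m)$, fix the sizes $m_i=|M_i|$. Let $I=\{i:m_i>0\}$, and let $e$
be the greatest common divisor of $q-\epsilon$ and the members of $I$. The
homomorphism $(\delta_i)\mapsto\prod\delta_i^i$ from $\mu_{q-\epsilon}^I$ to
$\mu_{q-\epsilon}$ has image of index $e$. So the number of solutions with
these sizes is at most
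\[
e(q-\epsilon)^{|I|-1}\prod_{i\in I}q^{m_i-1}
\le\frac{e}{q+1}\prod_{i\in I}(q+1)q^{m_i-1}.
\]
The sum of the last product over all sizes supported on multiples of $e$ is
the coefficient of $x^{m/e}$ in $\prod_{i\ge1}(1+x^i)/(1-qx^i)$. By
Lemma \ref{coef},
\[
L(m)\le R(t)\sum_{e\mid\gcd(m,q-\epsilon)}e\,q^{m/e-1}.
\]

The group $Z=\mu_{\gcd(n,q-\epsilon)}$ acts by multiplying eigenvalues. If
$|Z_\chi|=d$, then each $M_i$ is a union of cosets of $\mu_d$. Replace each
coset by the common $d$th power of its elements. This gives a solution of
\eqref{seq} with $m=n/d$ and $\delta=(-1)^{(d-1)n/d}$, which determines
$\chi$. So at most $L(n/d)$ labels have $|Z_\chi|=d$. When $de$ divides $n$
we have $n-n/de\ge de-1$, and Lemma \ref{main} now gives
\[
k(G^F)\le q^rR(t)\sum_{d,e\,\mid\, q-\epsilon}d^2e\,t^{de-1}.
\]
If $q=2$, then $d,e\in\{1,3\}$, which gives the second claim. In general
$de-1\ge(d-1)+(e-1)$, so the sum is at most
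$\sum_{d\ge1}d^2t^{d-1}\sum_{e\ge1}et^{e-1}=(1+t)(1-t)^{-5}$.
\end{proof}

\subsection{Symplectic and orthogonal groups} \label{BCD}

Now let $H$ have type $B_r$ with $r\ge3$, $C_r$ with $r\ge2$, or $D_r$ with
$r\ge4$. The case ${}^3D_4$ is left to Section \ref{exceptional}. Define
\[
U(x)=P(x)\sum_{d\ge0}x^{d^2+d},\qquad
V(x)=P(x)\Big(\frac1{1+x}+\sum_{d\ge1}x^{4d^2}\Big).
\]
We read $B_1$ and $C_1$ as $A_1$, and set $u=1$ for $B_0$, $C_0$, $D_0$ and
$D_1$, which have no roots.

\begin{lemma} \label{ends}
The series $U$ and $V$ have nonnegative coefficients. The coefficient of $x^m$
in $PU$ is $u(B_m)=u(C_m)$, and in $PV$ it is at least $u(D_m)$.
\end{lemma}

\begin{proof}
The claims about $U$ follow from Theorem \ref{unip}. Dividing $P$ by $1+x$
replaces its factor $(1-x)^{-1}$ by $(1-x^2)^{-1}$. So $V$ has nonnegative
coefficients, and $P^2/(1+x)$ counts the ordered pairs of partitions in which
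the first has at least as many parts equal to $1$ as the second.

The cases $m\le1$ are clear. For $m\ge2$, the characters of $W(D_m)$
correspond to unordered pairs of total size $m$, with each pair
$\{\lambda,\lambda\}$ taken twice. Every unordered pair has an ordering of the
kind just described. The pair $\{2\lambda,\emptyset\}$, where $2\lambda$ is
$\lambda$ with its parts doubled, has two such orderings, and this accounts
for the second copy of $\{\lambda,\lambda\}$. Now apply Theorem \ref{unip}.
\end{proof}

\begin{prop} \label{propBCD}
If $q$ is even, then $U(t)P(t)$ is a majorant in types $B$ and $C$, and
$2V(t)P(t)-1$ is a majorant in type $D$. If $q$ is odd, then
\[
1+3t+\kappa\big(U_+(t)U_-(t)P(t)-1\big)+3\kappa\eta\,U_+(t)P(\sqrt t)
\]
is a majorant, where
\[
\begin{array}{c|cccc}
H & U_+ & U_- & \kappa & \eta\\ \hline
Spin_{2r+1} & U & V & 4 & 0\\
Sp_{2r} & U & U & 1 & t\\
Spin_{2r} & V & V & 4 & t^2
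\end{array}
\]
\end{prop}

\begin{proof}
Let $\alpha_1^{\pm1},\dots,\alpha_r^{\pm1}$ be the eigenvalues of $s$ on the
natural module, with one eigenvalue $1$ omitted in type $B$. Put
\[
f_s(X)=\prod_{j=1}^r\big(X-\alpha_j-\alpha_j^{-1}\big)\in\F_q[X].
\]
Each root $\beta$ of $f_s$, of multiplicity $m$, contributes a factor to the
root system of $C_H(s)$, and $F$ permutes these factors as it permutes the
roots. For $\beta\ne\pm2$ the factor is $A_{m-1}$. For $\beta=2$ it is $B_m$,
$C_m$ or $D_m$, according to the type of $H$. For $q$ odd and $\beta=-2$ it is
$D_m$, $C_m$ or $D_m$ respectively.

For a monic $f\in\F_q[X]$, define $\nu(f)$ as a product over the irreducible
factors $\phi$ of $f$. If $\phi$ has multiplicity $m$, it contributes
$\pi(m)$, except that $X\mp2$ contributes the coefficient of $x^m$ in
$PU_\pm$. When $q$ is even the only exception is $X-2$, and we put $U_-=1$.
Then $\nu(f)\ge1$, and $u(s)\le\nu(f_s)$ by Lemma \ref{ends}. Unique
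factorization gives $\prod_\phi(1-x^{\deg\phi})^{-1}=(1-qx)^{-1}$, so
\[
\sum_f\nu(f)x^{\deg f}=U_+(x)U_-(x)\prod_\phi P(x^{\deg\phi})
=U_+(x)U_-(x)\prod_{i\ge1}\frac1{1-qx^i}.
\]
By Lemma \ref{coef},
\begin{equation} \label{excess}
\sum_{\deg f=r}(\nu(f)-1)\le q^r\big(U_+(t)U_-(t)P(t)-1\big).
\end{equation}

Suppose that $q$ is even. Then $Z=1$, so
$k(G^F)\le q^r+\sum_s(u(s)-1)$. A given $f$ arises from at most one class $s$
in types $B$ and $C$, and from at most two in type $D$. So \eqref{excess}
proves the claim.

Now let $q$ be odd. Let $K\le Z$ be the subgroup acting trivially on the
natural module, and put $K_s=K\cap Z_s$. Both $|K|$ and $|Z:K|$ are at most
$2$. We claim that
\begin{equation} \label{fibre}
\sum_{s:\,f_s=f}|K_s|^2\le\kappa\quad\text{for each }f,
\qquad\text{and}\qquad \sum_s|K_s|^2\le q^r+3q^{r-1}.
\end{equation}
For $Sp_{2r}$ this is clear, since $K=1$ and $f_s$ determines $s$. Let $H$ be
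a spin group. If $f(-2)\ne0$, then $f$ arises from at most two classes of the
algebraic group $SO$, and hence from at most four classes $s$. Their
centralizers in $SO$ are connected, so $K_s=1$. If $f(-2)=0$, then $f$ arises
from one class of $SO$, so the classes $s$ lie in a single $K$-orbit. There
are then at most two with $K_s=1$, or just one with $|K_s|=2$. Since $q^{r-1}$
monic polynomials of degree $r$ vanish at $-2$, both parts of \eqref{fibre}
follow.

Call a label $\chi=(s,\rho)$ \emph{special} if $|Z_\chi|>|K_s|$. In that case
$Z_\chi=Z_s$ has order $2|K_s|$. Let $u'(s)$ be the number of special labels
over $s$. Lemma \ref{main} gives
\begin{equation} \label{three}
k(G^F)\le\sum_s|K_s|^2+\sum_s|K_s|^2(u(s)-1)+3\sum_s|K_s|^2u'(s).
\end{equation}
By \eqref{excess} and \eqref{fibre}, the first two sums together are at most
$q^r\big(1+3t+\kappa(U_+(t)U_-(t)P(t)-1)\big)$. In type $B$ we have $Z=K$, so
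the third sum vanishes.

In types $C$ and $D$, suppose that $u'(s)>0$. Choose $c\in Z_s\setminus K$ and
$g\in H^F$ with $gsg^{-1}=cs$. Since $c$ acts as $-1$ on the natural module,
the roots of $f_s$ are symmetric under $\beta\mapsto-\beta$. The element $g$
normalizes $C_H(s)$ and exchanges the factors belonging to $\beta$ and
$-\beta$. If $(s,\rho)$ is special, then $g$ fixes $\rho$. So $\rho$ is
determined by its component at $\beta=2$, a partition at $\beta=0$, and one
partition for each Galois orbit of values $\beta^2\ne0,4$. Counting these
choices gives a bound $u'(s)\le\nu'(f_s)$, where $\nu'(f)=0$ unless the roots
of $f$ are symmetric, and
\begin{align*}
\sum_f\nu'(f)x^{\deg f}
&=P(x^2)U_+(x^2)\cdot P(x)\cdot P(x^2)^{-2}\prod_{i\ge1}\frac1{1-qx^{2i}}\\
&=U_+(x^2)\frac{P(x)}{P(x^2)}\prod_{i\ge1}\frac1{1-qx^{2i}}.
\end{align*}
The series $P(x)/P(x^2)=\prod_{i\ge1}(1+x^i)$ has nonnegative coefficients. By
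Lemma \ref{coef} with $j=2$, and by \eqref{fibre}, the last term of
\eqref{three} is at most $3\kappa q^{r/2}U_+(t)P(\sqrt t)$. Finally
$q^{r/2}\le\eta q^r$, because $r\ge2$ in type $C$ and $r\ge4$ in type $D$.
\end{proof}

\section{Counting labels in exceptional groups} \label{exceptional}

A reader who accepts the tables of class numbers used in \cite{FG} may skip
this section. Its purpose is to do without them.

Let $W$ be the Weyl group of $H$, and let $Y\subseteq Y'$ be the coroot and
coweight lattices. Let $\Delta$ be the affine Dynkin diagram. Its $r+1$ nodes
are the simple affine roots. These are affine functions on
$Y\otimes\mathbb{R}$, integral on $Y'$, and they satisfy
$\sum_{a\in\Delta}m_aa=1$ for certain positive integers $m_a$. The closed
alcove $\mathcal A$, on which every $a\in\Delta$ is nonnegative, is a
fundamental domain for $Y\rtimes W$.

A maximally split torus of $H$ can be identified with $(Y\otimes\Z_{(p)})/Y$.
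Then $F$ acts as $q\sigma$, where $\sigma$ is a linear isometry preserving $Y$
and $\mathcal A$. So the semisimple classes of $H$ correspond to the points
$x\in\mathcal A\cap(Y\otimes\Z_{(p)})$. The centralizer of the corresponding
element $s$ has as its Dynkin diagram the proper subdiagram
$J(s)=\{a\in\Delta:a(x)=0\}$. See \cite[Chapter 3]{C}.

\begin{lemma} \label{alcove}
Let $h$ be a nonnegative function on subsets of $\Delta$, invariant under the
automorphisms of $\Delta$, and put $h^*(J)=\sum_{I\subseteq J}h(I)$. Then
\[
\sum_sh^*(J(s))\le q^r\sum_{I\subseteq\Delta}h(I)t^{|I|}.
\]
\end{lemma}

\begin{proof}
For each $s$, with point $x\in\mathcal A$, stability under $F$ lets us choose
an expression
\[
x=qx^*+y,\qquad x^*\in W\sigma x,\quad y\in Y.
\]
Let $a\in J(s)$ have linear part $\bar a$. Then $a(y)=-q\bar a(x^*)$ is an
integer lying in $q\Z_{(p)}$. So $J(s)$ is contained in
$J_y=\{a\in\Delta:a(y)\equiv0\bmod q\}$.

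The map $s\mapsto y\bmod qY$ is injective. Indeed, if $y_1-y_2=qv$ with
$v\in Y$, then $x_1-x_2=q(x_1^*+v-x_2^*)$. Folding $Y\otimes\mathbb{R}$ onto
$\mathcal A$ is an isometry on each alcove, so it does not increase distances.
It sends $x_1^*+v$ to $\sigma x_1$ and $x_2^*$ to $\sigma x_2$. Hence
$|x_1-x_2|\ge q|x_1-x_2|$, and $x_1=x_2$.

It follows that $\sum_sh^*(J(s))$ is at most $q^r$ times the mean of the
periodic function $y\mapsto h^*(J_y)$ on $Y$. The stabilizer of $\mathcal A$
in $Y'\rtimes W$ acts on $\Delta$ by automorphisms, so it preserves this
function on $Y'$. It also permutes the cosets of $Y$ in $Y'$ transitively. We
may therefore take the mean over $Y'$ instead.

As $y$ runs over $Y'/qY'$, the vector $(a(y))_{a\in\Delta}$ runs once over the
$q^r$ solutions of $\sum m_ay_a=1$ in $\Z/q\Z$. The number of solutions
vanishing on a given $I$ is zero if $p$ divides $m_a$ for every $a\notin I$,
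and is $q^{r-|I|}$ otherwise. So the mean is at most $\sum_Ih(I)t^{|I|}$.
\end{proof}

\begin{prop} \label{propE}
The following are majorants.
\[
\begin{array}{l|l}
G_2 & (1+3t)^3\\
F_4 & (1+\frac32t)^5\\
{}^3D_4 & (1+t)^5\\
E_6,\ {}^2E_6 & (1+t)(1+2t)^3+240t^4\\
E_7,\ q\text{ even} & (1+t)^4(1+2t)^2\\
E_7,\ q\text{ odd} & (1+t)^4(1+2t)^2+288t^3\\
E_8 & (1+t)^3(1+2t)^3+22t^7
\end{array}
\]
\end{prop}

\begin{proof}
For a proper subdiagram $J$, let $u(J)$ be the product of $u(X)$ over its
components $X$, taken untwisted. Then $u(s)\le u(J(s))$. We choose $h$ so that
$h^*$ is also multiplicative over components, and compare the two functions on
connected $J$.

For $G_2$ take $h(I)=3^{|I|}$, so that $h^*(J)=4^{|J|}\ge u(J)$. For $F_4$
take $h(I)=(3/2)^{|I|}$, so that $h^*(J)=(5/2)^{|J|}$. This is at least
$u(J)$, since the largest values of $u$ on connected subdiagrams with $1$,
$2$, $3$, $4$ nodes are $2$, $6$, $12$, $37$.

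In the other cases $\Delta$ is a star. On each arm, starting from the free
end, mark as many disjoint edges as possible without using the central node.
The number $\ell$ of marked edges is $0,3,2,3$ for $D_4,E_6,E_7,E_8$. Let
$h(I)=0$ if $I$ contains a marked edge, and $h(I)=1$ otherwise. If $J$
contains $j$ marked edges, then $h^*(J)=2^{|J|}(3/4)^j$. Also
\[
\sum_Ih(I)t^{|I|}=(1+t)^{r+1-2\ell}(1+2t)^\ell .
\]
A subdiagram $A_n$ has $j\le n/2$, a subdiagram $D_n$ has $j\le(n-3)/2$, and a
subdiagram $E_6$ has $j\le2$. A subdiagram $E_7$ in the affine diagram of
$E_7$ has $j=1$. This gives the following values, where the last column refers
to the affine diagram of $E_7$ only.
{\small
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccc|ccccc|cc}
J&A_1&A_2&A_3&A_4&A_5&A_6&A_7&A_8&D_4&D_5&D_6&D_7&D_8&E_6&E_7\\ \hline
u(J)&2&3&5&7&11&15&22&30&14&20&42&65&120&30&76\\
h^*(J)\ge&2&3&6&9&18&27&54&81&16&24&48&72&144&36&96
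\end{array}
\]}%
So $u(J)\le h^*(J)$ unless $H$ has type $E_8$ and $J$ is $E_7$, $E_7A_1$ or
$E_8$. For these three, $u(J)-h^*(J)$ is $4$, $8$ and $22$. They all contain
the unique subdiagram $E_7$. Lemma \ref{alcove}, applied to the indicator
function of that subdiagram, shows that they occur for at most $q$ classes
$s$.

Thus Lemma \ref{alcove} bounds $q^{-r}\sum_su(s)$ by the stated polynomials,
without the terms $240t^4$ and $288t^3$. If $Z=1$, then Lemma \ref{main}
finishes the proof.

Otherwise $H$ has type $E_6$ and $|Z|=3$, or $H$ has type $E_7$, $q$ is odd
and $|Z|=2$. We must add $(|Z|^2-1)u(s)$ for each class $s$ fixed by $Z$. The
fundamental characters identify the semisimple classes of $H$ with affine
$r$-space \cite[\S6]{St1}, on which $F$ acts by permuting the coordinates and
raising them to the $q$th power. An element $c\in Z$ multiplies the $i$th
coordinate by $\omega_i(c)$, where $\omega_i$ is the $i$th fundamental weight.
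Exactly two fundamental weights of $E_6$, and four of $E_7$, are trivial on
$Z$. So $Z$ fixes $q^2$ and $q^4$ classes $s$ respectively.

In type $E_6$ we have $u(s)\le30$. Indeed $h^*(J)\le24$ when $|J|\le5$, and
the subdiagrams $E_6$, $A_5A_1$, $A_2^3$ with six nodes have $u=30,22,27$. In
type $E_7$ we have $u(s)\le h^*(J(s))\le96$. The added terms are therefore at
most $8\cdot30q^2=240t^4q^6$ and $3\cdot96q^4=288t^3q^7$.
\end{proof}

\section{Table of Bounds and Proof of the Main Theorem} \label{table}

A few terms of Euler's series $1/P(x)=1-x-x^2+x^5+x^7-\cdots$, together with
$R(x)=P(x)^2/((1+x)P(x^2))$, give $P(3^{-1/2})<5.78$ and the following upper
bounds.
\[
\begin{array}{c|cccc}
x&P(x)&R(x)&U(x)&V(x)\\ \hline
1/2&3.463&5.505&4.384&2.526\\
1/3&1.786&2.096&1.987&1.362
\end{array}
\]
Substituting in the majorants $\Theta$ of Propositions \ref{propA},
\ref{propBCD} and \ref{propE} produces Table 1.

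\bigskip
\centerline{{\sc Table 1}\quad Values of the Majorants}
\begin{center}
\begin{tabular}{|l|c||l|c|} \hline
Type of $H$ & $\Theta(1/2)\le$ & Type of $H$ & $\Theta(1/3)\le$\\ \hline\hline
$A$, $q=2$ & $22.7$ & $A$, $q\ge3$ & $21.3$\\
$B$ or $C$, $q$ even & $15.2$ & $B$, $q$ odd & $17.4$\\
$D$, $q$ even & $16.5$ & $C$, $q$ odd & $19.6$\\
$G_2$, $F_4$, ${}^3D_4$ & $16.5$ & $D$, $q$ odd & $21.8$\\
$E_6$, ${}^2E_6$ & $27$ & $E_7$, $q$ odd & $19.5$\\
$E_7$, $q$ even & $20.25$ & & \\
$E_8$ & $27.18$ & & \\ \hline
\end{tabular}
\end{center}
\bigskip

\begin{proof}[Proof of Theorem \ref{A}]
When $F$ is a Frobenius map, the upper bounds in (1) and (2) follow from
Table 1 and Lemma \ref{onevalue}. The groups of type ${}^2B_2$, ${}^2G_2$ and
${}^2F_4$ have $q^2+3$, $q^2+8$ and $q^4+4q^2+17$ classes respectively
\cite{Su,Wa,Sh}. As $q^2\ge2$, each of these numbers is at most
$q^r+17q^{r-1}$, so the upper bounds hold for these groups too.

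By Theorem \ref{ss}, $G$ has $q^r$ stable semisimple classes. It also has a
stable class of nontrivial unipotent elements, since $p$ divides $|G^F|$.
Every stable class meets $G^F$. So the number of stable classes is greater
than $q^r$ and at most $k(G^F)$. This completes (1) and (2), and proves (4).
The same argument shows that $G^F$ has at least $q^r$ semisimple classes, so
(3) follows from (2).
\end{proof}

{\it Remark:} For the classical groups, Table 1 gives the slightly better bound
$k(G^F)\le22.7q^r$ in every isogeny type.

\begin{thebibliography}{LOST}

\bibitem[BZ]{BZ} C. Bessenrodt and A. Zalesski, A sharp upper bound for the
size of Lusztig series, arXiv:1906.11294.

\bibitem[BL]{BL} O. Brunat and F. L\"ubeck, On defining characteristic
representations of finite reductive groups, arXiv:1211.3692.

\bibitem[C]{C} R. W. Carter, {\it Finite groups of Lie type: conjugacy classes
and complex characters}, Wiley, 1985.

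\bibitem[De]{De} D. I. Deriziotis, The Brauer complex of a Chevalley group,
{\it J. Algebra} {\bf 70} (1981), 261--269.

\bibitem[DM]{DM} F. Digne and J. Michel, On Lusztig's parametrization of
characters of finite groups of Lie type, {\it Ast\'erisque} {\bf 181--182}
(1990), 113--156.

\bibitem[FG]{FG} J. Fulman and R. Guralnick, Bounds on the number and sizes of
conjugacy classes in finite Chevalley groups with applications to
derangements, arXiv:0902.2238 (2009); {\it Trans. Amer. Math. Soc.} {\bf 364}
(2012), 3023--3070.

\bibitem[FGS]{FGS} J. Fulman, R. Guralnick and R. Stong, Enumerating orbits of
finite classical groups on their Lie algebras, arXiv:2611.22082.

\bibitem[GM]{GM} M. Geck and G. Malle, {\it The character theory of finite
groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem[LOST]{LOST} M. Liebeck, E. O'Brien, A. Shalev and P. H. Tiep, The Ore
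conjecture, {\it J. Eur. Math. Soc.} {\bf 12} (2010), 939--1008.

\bibitem[LP]{LP} M. Liebeck and L. Pyber, Upper bounds for the number of
conjugacy classes of a finite group, {\it J. Algebra} {\bf 198} (1997),
538--562.

\bibitem[L1]{L1} G. Lusztig, Irreducible representations of finite classical
groups, {\it Invent. Math.} {\bf 43} (1977), 125--175.

\bibitem[L2]{L2} G. Lusztig, {\it Characters of reductive groups over a finite
field}, Ann. of Math. Studies 107, Princeton University Press, 1984.

\bibitem[M]{M} I. G. Macdonald, Numbers of conjugacy classes in some finite
classical groups, {\it Bull. Austral. Math. Soc.} {\bf 23} (1981), 23--48.

\bibitem[MR]{MR} D. Maslen and D. Rockmore, Separation of variables and the
computation of Fourier transforms on finite groups, I, {\it J. Amer. Math.
Soc.} {\bf 10} (1997), 169--214.

\bibitem[Sh]{Sh} K. Shinoda, The conjugacy classes of the finite Ree groups of
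type $(F_4)$, {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf 22} (1975),
1--15.

\bibitem[So]{So} E. Sommers, A family of affine Weyl group representations,
{\it Transform. Groups} {\bf 2} (1997), 375--390.

\bibitem[St1]{St1} R. Steinberg, Regular elements of semisimple algebraic
groups, {\it Publ. Math. IH\'ES} {\bf 25} (1965), 49--80.

\bibitem[St2]{St2} R. Steinberg, {\it Endomorphisms of linear algebraic
groups}, Mem. Amer. Math. Soc. 80, 1968.

\bibitem[Su]{Su} M. Suzuki, On a class of doubly transitive groups, {\it Ann.
of Math.} {\bf 75} (1962), 105--145.

\bibitem[W]{W} G. E. Wall, On the conjugacy classes in the unitary, symplectic
and orthogonal groups, {\it J. Austral. Math. Soc.} {\bf 3} (1963), 1--62.

\bibitem[Wa]{Wa} H. N. Ward, On Ree's series of simple groups, {\it Trans.
Amer. Math. Soc.} {\bf 121} (1966), 62--89.

\end{thebibliography}

\end{document}
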